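\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}

\title{Euler integrals for commuting SLEs and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dub\'edat proved that the differential system attached to $n$ commuting Schramm-Loewner Evolutions is solved by $(n-1)$-fold Euler integrals. We give a short, self-contained proof for all $n$ and all $\kappa>0$, with the same explicit exact forms. All the equations but one are read off a partial fraction expansion. The remaining one, which was the difficult one, says that the residues of a rational function of one variable add up to zero.

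In a separate part, we show that the formula for non-intersection probabilities which Dub\'edat deduced from this theorem is incorrect as stated, and we prove a corrected version for $0<\kappa\leq 8/3$.
\end{abstract}

\section{Introduction}

A system of $n$ Schramm-Loewner Evolutions (SLEs) joining boundary points $x_1,\dots,x_{2n}$ is encoded by a partition function. By \cite{D6}, this function satisfies one second order equation for each marked point, and three first order equations expressing M\"obius covariance. The main result of Dub\'edat's article \cite{D} (Lemma 2 and its consequence, in Section 5 of the arXiv version) is that each of these $2n+3$ operators maps a certain product of powers to a sum of total derivatives. Integrals of the product over cycles are therefore solutions. They are the Coulomb gas integrals of Dotsenko and Fateev \cite{DF}.

The product treats $x_{2n}$ differently from the other points, and the difficulty is the equation at that point. In \cite{D} it is reduced to an identity between two rational functions of $3n-1$ variables. This is checked by expanding a triple product of multiple sums to three orders, excluding poles on the diagonals and at infinity, and applying Liouville's theorem. Flores and Kleban give a version of the same proof in \cite{FK}. One may instead use a symmetric integrand with $n$ integration variables. The difficulty then moves to M\"obius covariance, where a comparable rational identity has to be verified; see \cite{KP1}, \cite[Lemma 2.9]{LPW} and \cite[Appendix D]{GGQZZ}.

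Our observation is that no such verification is needed. The error term in the equation at $x_{2n}$ is the residue at $x_{2n}$ of an explicit rational function of one auxiliary variable, and each of its other residues is a total derivative. The whole proof takes about a page, and no multiple sum is expanded in it.

Several ingredients are borrowed. The function $T$ below is the stress tensor of the Coulomb gas, and its partial fraction expansion is the usual Ward identity (\cite[Chapter 9]{DMS}, \cite[Lemma 7.9]{KM}). So our treatment of the easier equations is essentially standard. Rational functions with simple zeros at the marked points and double poles at the integration variables occur in the theory of multiple $\SLE_0$, where their residues are required to vanish \cite{ABKM}. Residues at integration variables also produce total derivatives in free field proofs of the Knizhnik-Zamolodchikov equations, see e.g. \cite{Ra}. What is new, as far as we know, is the residue argument for the equation at $x_{2n}$.

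As an application, Proposition 3 of \cite{D} identifies a non-intersection probability with the integral over a product of double contour loops. That statement fails already for $n=2$. It is known that these integrals are combinations of the partition functions of several pairings \cite{FK,FLPW}. So that the application is covered too, we give the counterexample and prove a formula with other cycles.

Section 2 fixes notations. Section 3 contains the theorem and its complete proof, which relies on none of the works cited. Section 4, which is not needed for the theorem, deals with non-intersection probabilities.

\section{Background and notations}

Fix $\kappa>0$ and $n\geq 1$, and set
$$a=\frac4\kappa,\qquad b=\frac\kappa2-2,\qquad h=\frac{6-\kappa}{2\kappa},\qquad y=x_{2n}.$$
A \emph{solution} is a smooth function of $x_1<\cdots<x_{2n}$ annihilated by the operators
\begin{equation}\label{sys}
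\left\{\begin{array}{ll}
\displaystyle{\mc L}_k=\frac\kappa2\partial_{x_k}^2-2\sum_{l\neq k}\left(\frac{h}{(x_k-x_l)^2}+\frac{\partial_{x_l}}{x_k-x_l}\right),&k=1,\dots,2n,\\[3ex]
\displaystyle\ell_m=\sum_k\left(x_k^m\partial_{x_k}+mh\,x_k^{m-1}\right),&m=0,1,2.
\end{array}\right.
\end{equation}
This is the system (1) of \cite{D}. The integration variables are ${\bf u}=(u_1,\dots,u_{n-1})$, and the integrand is
$$\phi=\prod_{i,\ j<2n}(u_i-x_j)^{-\frac4\kappa}\prod_i(u_i-y)^{\frac{12}\kappa-2}\prod_{i<l}(u_l-u_i)^{\frac8\kappa}\prod_{j<k<2n}(x_k-x_j)^{\frac2\kappa}\prod_{j<2n}(y-x_j)^{1-\frac6\kappa}.$$
List all the $x$ and $u$ variables as $(z_p)$, and give them charges:
$$e_p=1\ \text{ at }x_1,\dots,x_{2n-1},\qquad e_p=b-1\ \text{ at }y,\qquad e_p=-2\ \text{ at }u_1,\dots,u_{n-1}.$$
Then, up to a constant phase,
\begin{equation}\label{charges}
\phi=\prod_{p<r}(z_r-z_p)^{2e_pe_r/\kappa},\qquad\text{and}\qquad\sum_pe_p=b.
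\end{equation}

As in \cite{D}, a \emph{cycle} is a chain of integration, carrying a determination of $\phi$, on which one may differentiate under the integral sign and integrate the total derivatives below without boundary terms. These conditions hold automatically for a compact chain without boundary which avoids the singularities of $\phi$, on which $\phi$ is single-valued, and which is kept fixed when ${\bf x}$ varies slightly. Products of disjoint double contour loops are examples.

\section{Formal solutions}

For $1\leq i<n$, let
$$v_i=\frac1{u_i-y}\prod_{j<2n}\frac{u_i-x_j}{y-x_j}\prod_{l\neq i}\left(\frac{y-u_l}{u_i-u_l}\right)^2.$$

\begin{thm}[Dub\'edat]\label{main}
For all $\kappa>0$ and $n\geq1$:
\begin{align*}
\text{(i)}&&{\mc L}_k\phi&=-\sum_i\partial_{u_i}\left(\frac{2\phi}{u_i-x_k}\right),\qquad 1\leq k<2n,\\
\text{(ii)}&&{\mc L}_{2n}\phi&=-\sum_i\partial_{u_i}\left(\frac{2\phi}{u_i-y}+(\kappa-8)v_i\phi\right),\\
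\text{(iii)}&&\ell_m\phi&=-\sum_i\partial_{u_i}\left(u_i^m\phi\right),\qquad m=0,1,2.
\end{align*}
Hence $\int_C\phi\,d{\bf u}$ is a solution of (\ref{sys}) for every cycle $C$.
\end{thm}

\begin{proof}
Consider the rational functions
$$J(z)=\sum_p\frac{e_p}{z-z_p},\qquad T=\frac{J^2+bJ'}\kappa.$$
Fix a point $z_p$, of charge $e$, and write $J(z)=e/(z-z_p)+K(z)$. With $K$ and $K'$ evaluated at $z_p$, we have $\partial_{z_p}\log\phi=2eK/\kappa$ by (\ref{charges}), and
\begin{equation}\label{laurent}
\kappa T(z)=\frac{e(e-b)}{(z-z_p)^2}+\frac{2eK}{z-z_p}+K^2+(2e+b)K'+O(z-z_p).
\end{equation}
The number $e(e-b)/\kappa$ equals $h$ for $e=1$ and $e=b-1$, and equals $1$ for $e=-2$. Since $T$ vanishes at infinity, it is the sum of its polar parts:
\begin{equation}\label{ward}
T(z)\phi=\sum_{l=1}^{2n}\left(\frac h{(z-x_l)^2}+\frac{\partial_{x_l}}{z-x_l}\right)\phi+\sum_i\partial_{u_i}\left(\frac\phi{z-u_i}\right).
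\end{equation}

(iii) At infinity, $J=b/z+c/z^2+O(z^{-3})$ for some $c$, so $T=O(z^{-4})$. The vanishing of the coefficient of $z^{-m-1}$ in (\ref{ward}) is (iii).

(i) Take $z_p=x_k$. Then $\frac\kappa2\partial_{x_k}^2\phi=(2e^2K^2/\kappa+eK')\phi$. From this subtract twice the constant term of $T\phi$ at $x_k$, computed by (\ref{ward}) on the left and by (\ref{laurent}) on the right. We get, for every $k\leq 2n$:
\begin{equation}\label{defect}
{\mc L}_k\phi+\sum_i\partial_{u_i}\left(\frac{2\phi}{u_i-x_k}\right)=\frac2\kappa(e-1)\left((e+1)K^2+bK'\right)\phi.
\end{equation}
For $k<2n$ we have $e=1$, which gives (i).

(ii) For $k=2n$ we have $e+1=b$, so the right-hand side of (\ref{defect}) is $\frac12(\kappa-8)(1-a)(K^2+K')\phi$. Put
$$R(z)=\prod_{j<2n}\frac{z-x_j}{y-x_j}\prod_i\left(\frac{y-u_i}{z-u_i}\right)^2,\qquad f(z)=\frac{R(z)}{(z-y)^3}.$$
Then $K=R'/R$ and $R(y)=1$. As $f=O(z^{-2})$ at infinity, the residue theorem gives
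\begin{equation}\label{res}
\tfrac12(K^2+K')=\tfrac12R''(y)=\Res_yf=-\sum_i\Res_{u_i}f.
\end{equation}
At $z=u_i$, the function $(z-u_i)^2f(z)$ has value $v_i$ and logarithmic derivative
$$\sigma_i=\sum_{j<2n}\frac1{u_i-x_j}-\sum_{l\neq i}\frac2{u_i-u_l}-\frac3{u_i-y},$$
so that $\Res_{u_i}f=\sigma_iv_i$. From the products defining $v_i$ and $\phi$ we read
$$\partial_{u_i}\log v_i=\sigma_i+\frac2{u_i-y},\qquad\partial_{u_i}\log\phi=-a\sigma_i-\frac2{u_i-y}.$$
Adding these gives $\partial_{u_i}(v_i\phi)=(1-a)\phi\Res_{u_i}f$. By (\ref{res}), the right-hand side of (\ref{defect}) is therefore $-(\kappa-8)\sum_i\partial_{u_i}(v_i\phi)$, which is (ii).

The last assertion follows by integrating (i)--(iii) over $C$.
\end{proof}

\section{Explicit solutions}

From now on $0<\kappa\leq8/3$, so $a\geq3/2$. Let $\alpha$ be one of the $C_n=\binom{2n}n-\binom{2n}{n-1}$ non-crossing pairings of $\{1,\dots,2n\}$. Join the paired points by independent $\SLE_\kappa$ curves $\gamma_1,\dots,\gamma_n$ in the upper half-plane. Let $L_2,\dots,L_n$ be independent Brownian loop-soups, with the intensity that occurs in the restriction formula for $\SLE_\kappa$. Following \cite[Section 3.4]{D}, let $\psi_\alpha$ be the probability that the curves are disjoint and that, for each $j$, no loop of $L_j$ meets both $\gamma_j$ and $\bigcup_{i<j}\gamma_i$. Set
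$$Z_\alpha=\psi_\alpha\prod_{\{k<l\}\in\alpha}(x_l-x_k)^{-2h}.$$
We use one probabilistic result, due to Peltola and Wu (\cite[Theorem 1.1]{PW} and the construction that proves it). The $Z_\alpha$ are linearly independent solutions of (\ref{sys}), and as $x_j,x_{j+1}$ tend to a common point distinct from the others,
\begin{equation}\label{asy}
(x_{j+1}-x_j)^{2h}Z_\alpha\longrightarrow
\begin{cases}Z_{\hat\alpha}&\text{if }\{j,j+1\}\in\alpha,\\0&\text{otherwise.}\end{cases}
\end{equation}
Here and below, a hat means that the indices $j,j+1$ are deleted.

\subsection{Case $n=2$}

Proposition 3 of \cite{D} asserts, for $\kappa<8/3$ with $8/\kappa$ not an integer, that $Z_\alpha=c_\kappa^{1-n}|\int_C\phi\,d{\bf u}|$. There $C$ is the product of double contour loops around the pairs not containing $2n$, and $c_\kappa=4\sin^2(\pi a)\Gamma(1-a)^2/\Gamma(2-2a)$.

Take $\alpha=\{\{1,2\},\{3,4\}\}$ and $(x_1,x_2,x_3)=(0,r,1)$, and let $x_4\to\infty$. By Euler's integral for ${}_2F_1$, the asserted value of $\psi_\alpha$ tends in modulus to
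$$(1-r)^{2/\kappa}\,\big|{}_2F_1(a,1-a;2-2a;r)\big|.$$
As $r\nearrow1$, Gauss's formula shows that this is equivalent to
$$\left|\frac{\Gamma(2-2a)\Gamma(2a-1)}{\Gamma(a)\Gamma(1-a)}\right|(1-r)^{1-6/\kappa}=\frac{(1-r)^{1-6/\kappa}}{2|\cos\pi a|}.$$
It is unbounded, so it is not a probability. The step that fails in \cite{D} is the claim that this function is bounded, which is needed there for optional stopping.

\subsection{The rank}

The rank of (\ref{sys}) was found by Flores and Kleban under a growth condition \cite{FK}. Chen, Huang and Wu \cite{CHW} removed that condition, by passing to a system of Knizhnik-Zamolodchikov type. We need only the upper bound, and give a short argument of the same kind using Dunkl operators.

\begin{Lem}\label{rank}
The solutions form a space of dimension at most $C_n$. Hence the $Z_\alpha$ are a basis of it.
\end{Lem}

\begin{proof}
Let $s_{kl}$ exchange $x_k$ and $x_l$. The operators $D_k=\partial_{x_k}+a\sum_{l\neq k}(x_k-x_l)^{-1}(1-s_{kl})$ commute \cite{Du}. Directly from the definition, $s_{kl}$ permutes them by conjugation, and
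\begin{equation}\label{dunkl}
\sum_kD_k=\sum_k\partial_{x_k},\qquad\sum_kx_kD_k=\sum_kx_k\partial_{x_k}+a\sum_{k<l}(1-s_{kl}).
\end{equation}
Write a nonzero solution as $G\prod_{k<l}(x_l-x_k)^{2/\kappa}$, and extend $G$ symmetrically to all points with distinct coordinates. Then $G$ is translation invariant and homogeneous of degree $n-an(n+1)$. The product is annihilated by ${\mc L}_k$: this is (\ref{defect}) with all charges equal to $1$ and no $u$ variables, a computation which did not use the total charge. So the $k$-th equation reads
$$D_k^2G=\partial_{x_k}^2G+a\sum_{l\neq k}\frac{\partial_{x_k}G-\partial_{x_l}G}{x_k-x_l}=0.$$
For $S\subset\{1,\dots,2n\}$, put $G_S=(\prod_{k\in S}D_k)G$. Since $\sum_kD_kG=0$, we have for every $S$
\begin{equation}\label{rel}
\sum_{k\notin S}G_{S\cup\{k\}}=0.
\end{equation}
Let $r$ be the largest size of a set $S$ with $G_S\not\equiv0$. If $|S|=r$, then $D_kG_S=0$ for all $k$. Also, (\ref{rel}) applied to the sets $S\setminus\{k\}$, $k\in S$, gives $\sum_{k<l}(1-s_{kl})G_S=r(2n+1-r)G_S$. The second identity in (\ref{dunkl}) now yields
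$$0=n-an(n+1)-r+ar(2n+1-r)=(n-r)\big(1-a(n+1-r)\big).$$
As $a>1$, this forces $r=n$.

The equations $D_kG_S=0$, $|S|=n$, express all first derivatives of the vector $(G_S)_{|S|=n}$ linearly in terms of that vector. It is not identically zero, so it vanishes nowhere. Thus its value at a given point depends linearly and injectively on the solution. This value satisfies the $\binom{2n}{n-1}$ relations (\ref{rel}) with $|S|=n-1$. They are independent: if $B_r$ is the inclusion matrix of $(r-1)$-sets in $r$-sets, then $B_nB_n^t=2\,\mathrm{Id}+B_{n-1}^tB_{n-1}$ is invertible.
\end{proof}

\subsection{Loops based at $x_{2n}$}

Loops based at $x_{2n}$ are suggested at the end of \cite{D} for the nested pairing. Families of loops with a common base point also underlie the quantum group construction of the $Z_\alpha$ for irrational $\kappa$ \cite{KP1,KP2}, and contours around parallel rays are used in \cite{CHW}. The computation below requires no arithmetic condition on $\kappa$.

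Send $y$ to infinity by setting $t_j=1/(y-x_j)$ and $w_i=1/(y-u_i)$. Up to a constant phase,
$$\phi\,d{\bf u}=\prod_{j<2n}(y-x_j)^{-2h}\,\Phi_n\,d{\bf w},\qquad
\Phi_n=\prod_{j<k}(t_k-t_j)^{a/2}\prod_{i,j}(w_i-t_j)^{-a}\prod_{i<l}(w_l-w_i)^{2a}.$$
Let $S\subset\{1,\dots,2n-1\}$ have $n-1$ elements, and index the $w$ variables by $S$. Let $w_j$ follow the boundary of a thin neighbourhood of the ray $t_j+\ii\R_+$: down on the left, along a half-circle below $t_j$, and up on the right. Write the factor $(w_j-t_j)^{-a}$ as $(\ii(w_j-t_j))^{-a}$, write every other difference so that its real part is positive, and take principal branches. Denote the resulting integral of $\phi\,d{\bf u}$ by $I_S$.

This chain is a cycle. Indeed, in the $u$ plane the loops have finite length and meet only at $y$. The only factors of $\phi$ that vanish on them are the $u_i-y$, with exponent $3a-2\geq5/2$, and the $u_l-u_i$, with exponent $2a\geq3$. So $\phi$ and its derivatives up to order two are bounded and tend to $0$ as $u_i\to y$. The same holds for the functions under $\partial_{u_i}$ in Theorem \ref{main} and their $u_i$-derivatives. When $y$ moves, we translate the loops with it, which only adds $u$-derivatives with zero integral. Hence $I_S$ is a solution.

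Define
$$q=-e^{\ii\pi a},\qquad A=\ii e^{-\ii\pi a/2}\int_\R\left(\tfrac14+\tau^2\right)^{-a}d\tau\neq0.$$
For $k<l$, let $m_S(k,l)$ be $1$ if $S\cap\{k,l\}=\{k\}$, be $q$ if $S\cap\{k,l\}=\{l\}$, and be $0$ otherwise.

\begin{Lem}\label{limit}
Let $j+1<2n$. In the limit (\ref{asy}), $(x_{j+1}-x_j)^{2h}I_S$ tends to $A\,m_S(j,j+1)\,I_{\hat S}$ if exactly one of $j,j+1$ is in $S$, and to $0$ otherwise.
\end{Lem}

\begin{proof}
Let $\eps=t_{j+1}-t_j$. Give the loops around $t_j,t_{j+1}$, if present, the radius $\eps/3$, and keep the other loops fixed. Write $\Phi_n=\eps^{a/2}NE$, where $\eps^{a/2}N$ collects the factors involving only the indices $j,j+1$. Since $x_{j+1}-x_j=\eps(y-x_j)(y-x_{j+1})$ and $2h+a/2=2a-1$, we need the limit of $\eps^{2a-1}\int NE\,d{\bf w}$.

Using $|w-w'|\leq(1+|w|)(1+|w'|)$, we get $E=O(\prod_i(1+|w_i|)^{-3a})$ uniformly in $\eps$, with one exception: if only one of $w_j,w_{j+1}$ is present, its exponent is $-a$. These bounds justify dominated convergence below. If neither variable is present, then $N=1$ and the limit is $0$.

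Suppose that exactly one is present, and write it as $w=t_j+\eps s$. Then $E\to\Phi_{n-1}$, because the three merging charges $1,1,-2$ cancel. The form $\eps^{2a-1}N\,dw$ equals
$$(\ii s)^{-a}(1-s)^{-a}ds\quad\text{if }w=w_j,\qquad s^{-a}(\ii(s-1))^{-a}ds\quad\text{if }w=w_{j+1},$$
and is absolutely integrable on a contour independent of $\eps$. Open this contour into the line $\Re s=1/2$, oriented upwards in the first case and downwards in the second. The two integrals are $A$ and $qA$.

Suppose that both are present. Split the domain according to which of the two is closer to $t_j$; call it $w$, and the other one $w'$. Rescale $w$ as before. This gives one of the two forms above, times a factor $N'$ with
$$|N'|=\left(\frac{|w'-w|^2}{|w'-t_j||w'-t_{j+1}|}\right)^a\leq16^a,$$
since $|w'-w|\leq2|w'-t_j|\leq8|w'-t_{j+1}|$. The half-circle of $w'$ contributes $O(\eps)$. At a fixed height on the two vertical sides, $N'$ tends to $e^{\ii\pi a/2}e^{\mp\ii\pi a}$ if $w'=w_{j+1}$, and to $e^{-\ii\pi a/2}e^{\mp\ii\pi a}$ if $w'=w_j$, with the upper sign on the right side. As $E$ is symmetric in $w,w'$, it has the same limit in both parts. The total is therefore a multiple of $Ae^{\ii\pi a/2}+qAe^{-\ii\pi a/2}=0$.
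\end{proof}

For a non-crossing pairing $\beta$, let $S_\beta$ be the set of left ends of its pairs not containing $2n$. Put
$$M(S,\alpha)=\prod_{\{k<l\}\in\alpha,\ l<2n}m_S(k,l),\qquad M_{\beta\alpha}=M(S_\beta,\alpha).$$
Matrices of this kind are studied in \cite{KW,SZ}.

\begin{Prop}
Let $0<\kappa\leq8/3$. The matrix $M$ is unitriangular for a suitable ordering of the pairings, and
$$\psi_\alpha=A^{1-n}\prod_{\{k<l\}\in\alpha}(x_l-x_k)^{6/\kappa-1}\sum_\beta(M^{-1})_{\alpha\beta}\,I_{S_\beta}.$$
In particular, every solution of (\ref{sys}) is an Euler integral.
\end{Prop}

\begin{proof}
We show by induction on $n$ that $I_S=A^{n-1}\sum_\alpha M(S,\alpha)Z_\alpha$. For $n=1$, both sides are $(x_2-x_1)^{-2h}$. For $n\geq2$, Lemma \ref{rank} allows us to write $I_S=\sum_\alpha c_\alpha Z_\alpha$. Any given $\alpha$ contains a pair $\{j,j+1\}$ with $j+1<2n$. Compare (\ref{asy}) with Lemma \ref{limit} for this $j$. The induction hypothesis and the linear independence of the $Z_{\hat\alpha}$ give $c_\alpha=A^{n-1}M(S,\alpha)$.

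If $M_{\beta\alpha}\neq0$, then $S_\beta$ consists of one end of each pair of $\alpha$ not containing $2n$. So the sum of the elements of $S_\beta$ is at least that of $S_\alpha$, with equality only if $S_\beta=S_\alpha$. In that case $\beta=\alpha$, since the pairs are recovered from their left ends by matching parentheses. As $M_{\alpha\alpha}=1$, the matrix is unitriangular, and inverting it gives the formula.
\end{proof}

For example, take $n=2$, $\kappa=2$ and $\alpha=\{\{1,2\},\{3,4\}\}$. Then $A=-4\pi\ii$ and $Z_\alpha=I_{\{1\}}/A$. The integral is a residue at $t_1$, and we find $\psi_\alpha=1-(t_2-t_1)^2/(t_3-t_1)^2$. This agrees with the scaling limit of Fomin's formula in \cite[Section 4.2]{D}.

\end{document}
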